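\documentclass[]{article}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\qed}{\hfill$\diamond$\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\NP}{\ensuremath{\mathcal{NP}}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{A single reduction for degree-constrained $2$-partitions of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given fixed positive integers $k_1,k_2$, the $(\delta\geq
k_1,\delta\geq k_2)$-partition problem asks whether the vertices of a
graph can be split into two non-empty sets inducing subgraphs of
minimum degree at least $k_1$ and $k_2$, respectively. Bang-Jensen and
Bessy showed that the problem is polynomial when $k_1+k_2\leq 3$ and
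\NP-complete otherwise. We give a short proof of their theorem in
which one reduction from ordinary 3-SAT covers all the hard cases. As
a by-product we show that, for $k_1,k_2\geq 2$, the problem stays
\NP-complete for graphs of minimum degree $k_1+k_2-2$.

\medskip
\noindent{\bf Keywords:} 2-partition, minimum degree, \NP-complete,
forbidden pairs.
\end{abstract}

\section{Introduction}

Let $k_1,k_2$ be positive integers. A {\bf $(\delta\geq k_1,\delta\geq
k_2)$-partition} of a graph $G$ is a pair $(V_1,V_2)$ of disjoint
non-empty sets with union $V(G)$ such that, for $i=1,2$, each vertex
of $V_i$ has at least $k_i$ neighbours in $V_i$.

Much of the work on these partitions concerns conditions that
guarantee their existence. Thomassen \cite{thomassen} showed that a
large enough minimum degree is such a condition. Stiebitz
\cite{stiebitz} obtained the sharp bound $k_1+k_2+1$, and Kaneko
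\cite{kaneko} lowered it by one for triangle-free graphs. Bazgan, Tuza
and Vanderpooten \cite{btv} turned the last two results into
polynomial algorithms. For recent work on the directed versions of the
problem, see \cite{baiyan}. The complexity for unrestricted graphs was
settled by Bang-Jensen and Bessy.

\begin{theorem}\cite{bb}
\label{main}
Fix integers $1\leq k_1\leq k_2$. The existence of a $(\delta\geq
k_1,\delta\geq k_2)$-partition of a given graph can be decided in
polynomial time if $k_1+k_2\leq 3$, and is \NP-complete to decide if
$k_1+k_2\geq 4$.
\end{theorem}

The proof in \cite{bb}, which is the only earlier one we know of, uses
two different reductions. The one for $k_1=1$ starts from a connected,
bounded-occurrence variant of satisfiability, which must first be
proved hard, and it treats $k_2=3$, $k_2=4$ and $k_2\geq 5$ in turn.
The one for $k_1\geq 2$ goes through partitions of so-called ring
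graphs into two cycles. Both attach copies of several special graphs
in order to adjust the degrees.

The purpose of this paper is to replace all of this by one
construction. We arrange the clauses in a circle, so that the formula
is satisfiable exactly when some subgraph of minimum degree at least 2
avoids certain pairs of vertices. The degree condition on $V_1$ is
used only to keep these pairs out of $V_2$. One clique on $k_2-2$
vertices then raises the degree 2 to $k_2$. No gadget is needed to
force this clique, or any other vertex, into $V_2$: it is enough that
$V_2$ is non-empty. The only outside result we use is the
\NP-completeness of 3-SAT.

Several ingredients are borrowed. Choosing one literal per clause
while avoiding conflicting pairs is the idea of Karp's reduction to
the clique problem \cite{karp}. Putting the clauses in consecutive
layers is the reduction of Gabow, Maheshwari and Osterweil \cite{gmo}
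for paths with forbidden pairs, and Lemma \ref{cycle} is a circular
version of it. From \cite{bb} we keep the idea of a circular
structure, the use of a vertex of degree $k_1+1$ to exclude a pair,
and the device of tying such vertices to a common root through
vertices of degree $k_1$. The algorithm for $k_1+k_2\leq 3$ is also
essentially the one in \cite{bb}.

Section \ref{prelim} contains the lemma on 3-SAT and Section
\ref{proofsec} the proof of Theorem \ref{main}. Section \ref{higher},
which is not needed for that proof, applies the construction to graphs
of large minimum degree.

\section{Notation, definitions and preliminary results}\label{prelim}

All graphs are finite and simple. We write $\delta(G)$ for the minimum
degree of $G$, $G[S]$ for the subgraph induced by $S$, and $[m]$ for
$\{1,\ldots,m\}$. To {\bf join} two disjoint sets of vertices is to
add all edges between them. When $k_1,k_2$ are understood, a
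$(\delta\geq k_1,\delta\geq k_2)$-partition is called {\bf good}.

An instance of 3-SAT is a formula $\F=C_1\wedge\ldots\wedge C_m$ in
which each clause $C_j$ is a disjunction of one, two or three
literals. Deciding whether $\F$ is satisfiable is \NP-complete
\cite{karp}. Clauses on new variables can be added freely, so we
always assume that $m\geq 3$ and that $C_1$ has three literals.

Define the graph $H=H(\F)$ as follows. Take disjoint sets
$X_1,\ldots,X_m$, where $X_j$ has one vertex for each literal of
$C_j$, and join $X_j$ to $X_{j+1}$ for all $j\in [m]$, with indices
modulo $m$. A pair of distinct vertices of $H$ is a {\bf conflict} if
they lie in the same set $X_j$ or if they stand for a variable and its
negation. A set of vertices is {\bf conflict-free} if it contains no
such pair.

\begin{lemma}\label{cycle}
Let $\F$ be an instance of 3-SAT and let $H=H(\F)$.
\begin{itemize}
\item[(a)] If $\F$ is satisfiable, then some conflict-free set $S$ has
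  exactly one vertex in each $X_j$, and so induces an $m$-cycle.
\item[(b)] If some non-empty conflict-free set $S$ has
  $\delta(H[S])\geq 2$, then $\F$ is satisfiable.
\end{itemize}
\end{lemma}

\pf For (a), fix a satisfying assignment and pick one true literal in
each clause. For (b), note that $S$ has at most one vertex in each
$X_j$. A vertex of $S\cap X_j$ has two neighbours in $S$, so one of
them lies in $X_{j-1}$ and the other in $X_{j+1}$. As $S$ is
non-empty, it follows that $S$ meets every $X_j$. No two of the
literals represented in $S$ are opposite, so we can make them all
true, and this satisfies $\F$. \qed

\section{Proof of Theorem \ref{main}}\label{proofsec}

\subsection{The case $k_1+k_2\leq 3$}

Here $k_1=1$ and $k_2\leq 2$. We follow the greedy procedure of
\cite{bb}, with a larger starting set that takes care of the vertices
of degree 1.

\begin{proposition}\label{easy}
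For $k\in\{1,2\}$ the $(\delta\geq 1,\delta\geq k)$-partition problem
can be solved in polynomial time.
\end{proposition}

\pf If $G$ has an isolated vertex, the answer is no. Otherwise let $L$
consist of the vertices of degree less than $k$ together with their
neighbours. A vertex of degree less than $k$ must lie in $V_1$. Since
$k\leq 2$ it has just one neighbour, which must then lie in $V_1$ too.
So $L\subseteq V_1$ for every good partition $(V_1,V_2)$.

For each edge $uv$ do the following. Start with $A=L\cup\{u,v\}$ and
$B=V(G)-A$ and, as long as some vertex of $B$ has fewer than $k$
neighbours in $B$, move it to $A$. At the start $\delta(G[A])\geq 1$.
This remains true, because a vertex that we move is not in $L$, hence
has degree at least $k$, and hence has a neighbour in $A$. Thus
$(A,B)$ is good if we stop with $B\neq\emptyset$.

Conversely, let $(V_1,V_2)$ be good and consider the run for an edge
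$uv$ of $G[V_1]$. At the start $V_2\subseteq B$, and while this holds
no vertex of $V_2$ can be moved. So this run stops with
$B\neq\emptyset$. \qed

\subsection{The case $k_1+k_2\geq 4$}

\begin{theorem}\label{hard}
If $1\leq k_1\leq k_2$ and $k_1+k_2\geq 4$, then the $(\delta\geq
k_1,\delta\geq k_2)$-partition problem is \NP-complete.
\end{theorem}

\pf The problem is clearly in \NP. Note that $k_2\geq 2$. Given an
instance $\F$ of 3-SAT, we build a graph $G$ from $H=H(\F)$ in
polynomial time.

\begin{itemize}
\item Add a clique $Q$ on $k_2-2$ new vertices (possibly none) and
  join it to $V(H)$.
\item For each conflict $\{u,v\}$ add $k_1$ new vertices, called its
  {\bf guards}, and join them to $\{u,v\}$.
\item If $k_1\geq 2$, add a new vertex $r$ and, for each guard $y$, a
  clique $A_y$ on $k_1-1$ new vertices joined to $\{y,r\}$.
\end{itemize}

\noindent Every guard has degree $k_1+1$ and every vertex of a clique
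$A_y$ has degree $k_1$. We show that $\F$ is satisfiable if and only
if $G$ has a good partition.

\medskip

Let $\F$ be satisfiable. Take $S$ as in Lemma \ref{cycle}(a) and put
$V_2=S\cup Q$ and $V_1=V(G)-V_2$. In $G[V_2]$ the vertices of $S$ have
degree $2+|Q|=k_2$ and those of $Q$ have degree $m+|Q|-1\geq k_2$. Now
consider $V_1$. A vertex of $X_j-S$ forms a conflict with the vertex
of $S\cap X_j$, so it is adjacent to $k_1$ guards, all in $V_1$. Since
$S$ is conflict-free, at most one of the $k_1+1$ neighbours of a guard
is in $V_2$. If $k_1\geq 2$, then $r$ and the vertices of the cliques
$A_y$ have all their neighbours in $V_1$, and they have degree at
least $k_1$ (for $r$ this holds because $X_1$ contains a conflict, so
there are at least $k_1$ guards). Hence $(V_1,V_2)$ is good.

\medskip

Conversely, let $(V_1,V_2)$ be a good partition of $G$. We first show
that we may assume
\begin{equation}\label{inside}
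V_2\subseteq V(H)\cup Q.
\end{equation}
If $k_1=1$, this holds because the guards have degree $2<k_2$. Let
$k_1\geq 2$. A vertex of degree $k_1$ lies in the same part as all its
neighbours, so $A_y\cup\{y\}$ lies in the part containing $r$, for
every guard $y$. This part contains vertices of degree $k_1$, so it is
$V_1$ if $k_1<k_2$. If $k_1=k_2$, we may take it to be $V_1$ by
symmetry. This gives (\ref{inside}).

Put $S=V_2-Q$, a subset of $V(H)$. Every guard is in $V_1$ and has
degree $k_1+1$, so it has at most one neighbour in $S$. Thus $S$ is
conflict-free. The graph $H[S]$ is obtained from $G[V_2]$, which has
minimum degree at least $k_2$, by deleting at most $k_2-2$ vertices.
Therefore $S\neq\emptyset$ and $\delta(H[S])\geq 2$, and $\F$ is
satisfiable by Lemma \ref{cycle}(b). \qed

Proposition \ref{easy} and Theorem \ref{hard} together give Theorem
\ref{main}.

\section{Higher degrees}\label{higher}

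Bang-Jensen and Bessy also asked how large the minimum degree of the
input can be while the problem stays \NP-complete. In \cite[Section
4]{bb} they give the value $k_1+1$ when $k_2=k_1\geq 3$ and when
$k_2=k_1+1\geq 3$. Joining a clique to our graph for $k_1=k_2=2$ gives
a bound that is at least as large and applies to all $k_2\geq k_1\geq
2$.

\begin{theorem}\label{dense}
If $2\leq k_1\leq k_2$, then the $(\delta\geq k_1,\delta\geq
k_2)$-partition problem is \NP-complete for graphs of minimum degree
$k_1+k_2-2$.
\end{theorem}

\pf Given an instance $\F$ of 3-SAT, take a new variable $z$ and
insert the one-literal clause $(z)$ after each clause of $\F$. Let
$G_0$ be the graph built from the resulting formula in the proof of
Theorem \ref{hard}, with both parameters equal to 2. Then
$\delta(G_0)=2$, and $G_0$ has a $(\delta\geq 2,\delta\geq
2)$-partition if and only if $\F$ is satisfiable.

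List the vertices of $G_0$ in the following order: those of the sets
$A_y$, then $r$, then the guards, then the vertices of the old
clauses, and last those of the new clauses. Each vertex has at most
two neighbours later in the list. Hence every non-empty subgraph of
$G_0$ has a vertex of degree at most 2, namely its first one.

Form $G$ by joining a clique $K$ on $k_1+k_2-4$ new vertices to
$V(G_0)$, so that $\delta(G)=k_1+k_2-2$. A $(\delta\geq 2,\delta\geq
2)$-partition of $G_0$ becomes a good partition of $G$ when we add
$k_1-2$ vertices of $K$ to the first part and the other $k_2-2$ to the
second.

Conversely, let $(V_1,V_2)$ be a good partition of $G$. We have
$|V_i\cap K|\geq k_i-2$ for $i=1,2$. Indeed, if $V_i\subseteq K$ this
follows from $|V_i|>k_i$, and otherwise some vertex of $V_i-K$ has at
most two neighbours in $V_i-K$. As $|K|=k_1+k_2-4$, equality holds for
both values of $i$. So $V_1-K$ and $V_2-K$ are non-empty and form a
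$(\delta\geq 2,\delta\geq 2)$-partition of $G_0$. \qed

By Stiebitz's theorem \cite{stiebitz}, every graph of minimum degree
at least $k_1+k_2+1$ has a good partition. Thus, unless
$\mathcal{P}=\NP$, the minimum degree in Theorem \ref{dense} cannot be
raised by more than 2.

\end{document}
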